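\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\X}{\mathfrak X}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hG}{\widehat G}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Integrating the central extension\\ associated to a closed differential form}
\author{Claude}
\date{Autonomous unpublished manuscript}
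\maketitle

\begin{abstract}
An exact action of a Lie group $G$ on a manifold $M$ with a closed $(k+1)$-form $\omega$ determines a central extension $\hg$ of its Lie algebra by $H^{k-1}(M,\R)$. Diez, Janssens, Neeb and Vizman integrated a lattice of the resulting one-dimensional extensions. We integrate all of $\hg$, in every degree, to a single Lie group extension by $H^{k-1}(M,\T)$. We assume only that $G$ preserves a differential character with curvature $\omega$ and that $H_{k-1}(M,\Z)$ is finitely generated. Without the second assumption, every invariant integral class is still integrable. For a volume form and a connected group, we show that every \emph{real} class is integrable. This yields the universal central extension of the connected group $G$ of exact volume-preserving diffeomorphisms of a closed manifold of any dimension $n\ge3$; its kernel is $H^{n-2}(M,\R)\times\pi_1(G)$. In contrast, for each $k\geq 2$ we construct an action of a connected group on a closed manifold for which integrality is necessary.
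\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about the passage from Lie algebra extensions to Lie group extensions for symmetries of a closed differential form.

Let $\omega$ be a closed $(k+1)$-form on an $n$-dimensional manifold $M$, with $k\ge 1$. Let $G$ be a Lie group, possibly of infinite dimension, that acts on $M$ and preserves $\omega$. The action is \emph{exact} if $i_{X_M}\omega$ is an exact form for every $X$ in the Lie algebra $\fg$ of $G$. In that case, the pairs $(X,[\psi])$ with $i_{X_M}\omega=d\psi$, where $\psi$ is taken modulo exact forms, constitute a central extension
\begin{equation}\label{eq:ext}
H^{k-1}(M,\R)\to\hg\to\fg
\end{equation}
with bracket $[(X,[\psi]),(Y,[\phi])]=([X,Y],[i_{X_M}i_{Y_M}\omega])$. Pushing it out along a class $\lambda\in H_{k-1}(M,\R)$ gives a central extension $\hg_\lambda$ of $\fg$ by $\R$. We call $\lambda$ \emph{integrable} if $\hg_\lambda$ comes from a central Lie group extension of $G$ by the circle group $\T$.

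Diez, Janssens, Neeb and Vizman \cite[Thm.~5.4]{DJNV21} proved that the integral classes are integrable under three assumptions: $G$ preserves a differential character $h$ with curvature $\omega$, the manifold $M$ is compact and orientable, and $G$ acts by maps homotopic to the identity. For other manifolds they treat the classes represented by a map from a closed oriented manifold whose homotopy class is fixed by $G$ \cite[Cor.~5.5]{DJNV21}. For $k=2$, Janssens and Kristel \cite[Thm.~A]{JK24} removed the homotopy assumption and obtained a single extension by $H^1(M,\T)$, provided that $M$ is orientable and $H_1(M,\Z)$ is finitely generated. Their construction uses the fusion product on loop space and is confined to that degree.

The best studied case, after the symplectic one, is that of a volume form $\mu$ on a closed manifold, where \eqref{eq:ext} is the \emph{Lichnerowicz extension}. Ismagilov \cite{Is80} found a central extension at the group level as the inductive limit of the subgroups supported in balls. Lie group extensions for the integral classes were constructed in \cite{Is96,HV04}; see also \cite{Ne04,Vi10}. Whether there is a single Lie group extension by $H^{n-2}(M,\T)$ is asked in \cite[\S5.3.4]{DJNV21}. Janssens, Ryvkin and Vizman \cite{JRV24} proved that the Lichnerowicz extension is universal for $n\ge3$. Using \cite{JK24}, they also obtained the universal central extension of the group for $n=3$ \cite[Thm.~6.1]{JRV24}.

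Our first result, Theorem~\ref{thm:main}, integrates \eqref{eq:ext} in every degree. For any manifold $M$ and any Lie group $G$ that preserves $h$, we construct a canonical extension
\[
H^{k-1}(M,\T)\to\hG\to G .
\]
If $H_{k-1}(M,\Z)$ is finitely generated, then $\hG$ is a Lie group with Lie algebra $\hg$. In general it has a Lie group quotient for each finitely generated invariant subgroup of $H_{k-1}(M,\Z)$. Hence \emph{every $G$-invariant class in $H_{k-1}(M,\Z)$ is integrable}, with no condition of compactness, orientability, representability or homotopy.

It is then natural to ask whether integrality is needed at all. For connected $G$, Neeb's integrability criterion \cite{Ne02} and period formula \cite[Thm.~3.18]{Ne07} reduce this question to a group of periods $\Pi\subseteq H^{k-1}(M,\R)$. They also suffice to integrate the integral classes for such $G$, although they do not single out an extension. Our second result is that \emph{$\Pi$ vanishes for every volume form, so that all real classes are integrable} (Theorem~\ref{thm:vanish}). The Lichnerowicz extension therefore integrates to an extension by the vector group $H^{n-2}(M,\R)$. In Theorem~\ref{thm:universal} we use this to construct the universal central extension of the connected group of exact volume-preserving diffeomorphisms for all $n\geq3$, and to compute its kernel.

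Our third result is that \emph{the lattice cannot be enlarged in general}. We exhibit a closed $10$-manifold with an integral $3$-form and an exact action of the loop group of $\mathrm{SU}(2)$ for which precisely the integral classes are integrable. The same happens for a disconnected group of volume-preserving diffeomorphisms of the Heisenberg manifold. By taking products, we show in Theorem~\ref{thm:sharp} that integrality cannot be dropped from \cite[Thm.~5.4]{DJNV21} for any pair $2\le k\le n-1$. If $n\ge k+8$, it cannot be dropped even for connected groups.

In place of transgression to a mapping space, we work directly with singular chains. An element of $\hG$ is an element $g\in G$ together with an isomorphism between $g^*h$ and $h$, in a cochain model like that of Hopkins and Singer \cite{HS05}. Groups of such pairs, and their higher analogues, appear in \cite{FRS16,JK24}. What has to be supplied is the smooth structure. We obtain it from an explicit lift of paths in $G$, in the spirit of the path group construction of central extensions \cite{PS86,Vi08}. The vanishing of $\Pi$ comes from an argument of Gottlieb \cite{Go69} combined with Poincar\'e duality.

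\paragraph*{Notation:}
We write $\T=\R/\Z$ additively. The manifold $M$ is second countable and has no boundary. Lie groups are modelled on locally convex spaces, actions are smooth, and extensions of Lie groups are locally trivial principal bundles. The groups of smooth singular chains, cycles and boundaries with integer coefficients are $C_p$, $Z_p$ and $B_p$. We put $g_*=(g^{-1})^*$ on forms. If $\gamma(0)=1$ and $\dot\gamma(0)=X$, then $X_M(m)=-\frac{d}{dt}\big|_{0}\gamma(t)m$; with this sign, $X\mapsto X_M$ is a Lie algebra homomorphism. The general results on Lie groups that we quote are stated in Appendix~\ref{app}.

\section{Differential characters and exact actions}

Throughout, a Lie group $G$ acts on $M$ and preserves a closed form $\omega\in\Omega^{k+1}(M)$.

\subsection{Products of chains}

For $\Sigma\in C_p(G)$ and $c\in C_q(M)$, let $\Sigma\cdot c\in C_{p+q}(M)$ be the image of the Eilenberg--Zilber cross product $\Sigma\times c$ under the action map. This product is bilinear. Since the cross product is a natural chain map, we have
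\begin{equation}\label{eq:chains}
\partial(\Sigma\cdot c)=\partial\Sigma\cdot c+(-1)^p\,\Sigma\cdot\partial c,
\qquad
g(\Sigma\cdot g'c)=(g\Sigma g')\cdot c
\end{equation}
for $g,g'\in G$. The $0$-simplex $[g]$ at $g$ satisfies $[g]\cdot c=gc$.

If $\Sigma$ and $c$ are simplices, then an integral over $\Sigma\cdot c$ is an integral over $\Delta^p\times\Delta^q$. So if the simplices depend smoothly on a parameter, then so does $\int_{\Sigma\cdot c}\omega$. For a path $\gamma$ with $X_t=\gamma(t)^{-1}\dot\gamma(t)$ and for $b\in C_k(M)$, the invariance of $\omega$ gives
\begin{equation}\label{eq:path}
\int_{\gamma\cdot b}\omega=-\int_0^1\Big(\int_b i_{(X_t)_M}\omega\Big)\,dt .
\end{equation}

\subsection{Differential characters}

A \emph{differential character} of degree $k$ with curvature $\omega$ is a homomorphism $h\colon Z_k(M)\to\T$ such that $h(\partial b)=\int_b\omega \bmod \Z$ for all $b\in C_{k+1}(M)$. It determines its curvature, and it exists if and only if $\omega$ has integral periods \cite{CS85}. We say that $g$ \emph{preserves} $h$ if $h(gb)=h(b)$ for all $b\in Z_k(M)$.

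For a path $\gamma$ from $1$ to $g$ and a cycle $b\in Z_k(M)$, equation \eqref{eq:chains} gives
\begin{equation}\label{eq:flux}
h(gb)-h(b)=\int_{\gamma\cdot b}\omega \mod \Z .
\end{equation}
Thus $g$ preserves $h$ if and only if the \emph{flux} $\big[\int_0^1 i_{(X_t)_M}\omega\,dt\big]\in H^k(M,\R)$ of $\gamma$ is integral. We recall the following consequence from \cite[\S3]{DJNV21}.

\begin{lemma}\label{lem:exact}
An action that preserves $h$ is exact. An exact action of a connected group preserves every differential character with curvature $\omega$.
\end{lemma}

\begin{proof}
Suppose that $G$ preserves $h$. For a path starting at $1$ and a cycle $b$, the continuous function $t\mapsto\int_0^t\int_b i_{(X_r)_M}\omega\,dr$ is integer valued by \eqref{eq:path} and \eqref{eq:flux}, hence zero. Differentiating at $0$ shows that $i_{X_M}\omega$ integrates to zero over all cycles, so it is exact. Conversely, every path has zero flux if the action is exact.
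\end{proof}

\subsection{Lie algebra cocycles}

Assume that the action is exact, and let $\fa$ be a finite-dimensional real vector space. We regard a class $\lambda\in H_{k-1}(M,\fa)$ as a linear map $H^{k-1}(M,\R)\to\fa$. A cycle $c\in Z_{k-1}(M)\otimes\fa$ that represents $\lambda$ defines the continuous $2$-cocycle
\begin{equation}\label{eq:tau}
\tau_c(X,Y)=\int_c i_{X_M}i_{Y_M}\omega .
\end{equation}
Let $\hg_\lambda$ be $\fg\times\fa$ with the bracket $[(X,v),(Y,v')]=([X,Y],\tau_c(X,Y))$. The homomorphism
\[
\hg\to\hg_\lambda,\qquad (X,[\psi])\mapsto\Big(X,\int_c\psi\Big)
\]
exhibits $\hg_\lambda$ as the push-out of \eqref{eq:ext} along $\lambda$. Adding $\partial b$ to $c$ changes $\tau_c$ by the coboundary $\int_b i_{[X,Y]_M}\omega$, so the equivalence class of $\hg_\lambda$ depends only on $\lambda$.

\section{The extension by \texorpdfstring{$H^{k-1}(M,\T)$}{the circle-valued cohomology group}}

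In this section $G$ preserves a differential character $h$ with curvature $\omega$. By Lemma~\ref{lem:exact}, the action is exact. Real numbers in $\T$-valued expressions are read modulo $\Z$.

\subsection{The abstract group}

Since $\T$ is divisible, $h$ extends to a homomorphism $\tilde h\colon C_k(M)\to\T$. Let $\hG$ be the set of pairs $(g,a)$, with $g\in G$ and $a\in\Hom(Z_{k-1}(M),\T)$, such that
\begin{equation}\label{eq:def}
a(\partial b)=\tilde h(b)-\tilde h(gb)\qquad\text{for all } b\in C_k(M).
\end{equation}
This condition is stable under the operations
\[
(g,a)(g',a')=(gg',\,a\circ g'+a'),\qquad (g,a)^{-1}=(g^{-1},-a\circ g^{-1})
\]
of the semidirect product, so $\hG$ is a group.

Because $g$ preserves $h$, the right-hand side of \eqref{eq:def} vanishes on $Z_k(M)$. It thus defines a homomorphism on $B_{k-1}(M)$, which extends to $Z_{k-1}(M)$. Hence $\hG\to G$ is surjective. Its kernel is $\Hom(H_{k-1}(M,\Z),\T)=H^{k-1}(M,\T)$, and conjugation by $(g,a)$ acts on the kernel by $f\mapsto f\circ g^{-1}$. We have obtained an extension of groups
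\begin{equation}\label{eq:group}
H^{k-1}(M,\T)\to\hG\to G .
\end{equation}

\subsection{Lifting paths}

We call $(\gamma,\Psi)\in C_1(G)\times\Omega^{k-1}(M)$ an \emph{admissible pair over $g$} if $\partial\gamma=[g]-[1]$ and
\begin{equation}\label{eq:adm}
\int_{\partial b}\Psi=-\int_{\gamma\cdot b}\omega\qquad\text{for all }b\in C_k(M).
\end{equation}
To such a pair we assign
\[
E(\gamma,\Psi)=(g,a),\qquad a(c)=\int_c\Psi-\tilde h(\gamma\cdot c).
\]
Although $\tilde h$ has no continuity properties, it drops out of the relations between these elements.

\begin{lemma}\label{lem:E}
Let $(\gamma,\Psi)$ and $(\gamma',\Psi')$ be admissible pairs over $g$ and $g'$.
\begin{enumerate}
\item $E(\gamma,\Psi)$ belongs to $\hG$.
\item $E(\gamma,\Psi)E(\gamma',\Psi')=E(\gamma g'+\gamma',\,g'^*\Psi+\Psi')$.
\item If $\hat g_0\in\hG$ lies over $g_0$, then $\hat g_0\,E(\gamma,\Psi)\,\hat g_0^{-1}=E(g_0\gamma g_0^{-1},\,g_{0*}\Psi)$.
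\item If $\gamma'-\gamma=\partial\Sigma$, then $F(c)=\int_c(\Psi'-\Psi)-\int_{\Sigma\cdot c}\omega$ defines a class $F\in H^{k-1}(M,\R)$, and $E(\gamma',\Psi')=E(\gamma,\Psi)\,(1,F\bmod\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs on the right of (ii) and (iii) are admissible by \eqref{eq:chains} and the invariance of $\omega$. Write $E(\gamma,\Psi)=(g,a)$ and $E(\gamma',\Psi')=(g',a')$.

(i) We have $\partial(\gamma\cdot b)+\gamma\cdot\partial b=gb-b$. Together with \eqref{eq:adm}, this gives
\[
a(\partial b)=-\tilde h(\partial(\gamma\cdot b))-\tilde h(\gamma\cdot\partial b)=\tilde h(b)-\tilde h(gb).
\]

(ii) Since $\gamma\cdot g'c=(\gamma g')\cdot c$, we have
\[
a(g'c)+a'(c)=\int_c(g'^*\Psi+\Psi')-\tilde h\big((\gamma g'+\gamma')\cdot c\big).
\]

(iii) Let $\hat g_0=(g_0,a_0)$ and $c'=g_0^{-1}c$. The second component of the conjugate sends $c$ to $a_0(gc'-c')+a(c')$. As $gc'-c'=\partial(\gamma\cdot c')$, equation \eqref{eq:def} shows that this equals
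\[
\tilde h(\gamma\cdot c')-\tilde h(g_0(\gamma\cdot c'))+\int_{c'}\Psi-\tilde h(\gamma\cdot c')
=\int_c g_{0*}\Psi-\tilde h\big((g_0\gamma g_0^{-1})\cdot c\big).
\]

(iv) By \eqref{eq:adm} and \eqref{eq:chains}, $F(\partial b)=-\int_{\partial(\Sigma\cdot b)}\omega=0$. For a cycle $c$ we have $(\gamma'-\gamma)\cdot c=\partial(\Sigma\cdot c)$, on which $\tilde h$ takes the value $\int_{\Sigma\cdot c}\omega$. Hence $a'(c)-a(c)=F(c)$.
\end{proof}

\subsection{The smooth structure}

Let $L\subseteq H_{k-1}(M,\Z)$ be a finitely generated $G$-invariant subgroup. Then $A=\Hom(L,\T)$ is a compact abelian Lie group with Lie algebra $\fa=\Hom(L,\R)$. The restriction map $H^{k-1}(M,\T)\to A$ is surjective, and its kernel is normal in $\hG$. Let $\hG_L$ be the quotient of $\hG$ by this kernel. The restriction map $H^{k-1}(M,\R)\to\fa$ is given by a class $\lambda_L\in H_{k-1}(M,\fa)$.

\begin{theorem}\label{thm:main}
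Let $M$ be any manifold, let $h$ be a differential character of degree $k\geq1$ on $M$, and let $G$ be any Lie group that acts on $M$ and preserves $h$. For every finitely generated $G$-invariant subgroup $L\subseteq H_{k-1}(M,\Z)$, the group $\hG_L$ has a Lie group structure for which
\[
\Hom(L,\T)\to\hG_L\to G
\]
is an extension of Lie groups with Lie algebra $\hg_{\lambda_L}$. Up to equivalence, it depends only on $h$, $L$ and the action. It is central if $G$ acts trivially on $L$.

In particular, if $H_{k-1}(M,\Z)$ is finitely generated, then \eqref{eq:group} is an extension of Lie groups that integrates \eqref{eq:ext}.
\end{theorem}

\begin{proof}
We use the same letter $E$ for the composition of $E$ with $\hG\to\hG_L$.

\emph{Step 1: a local section.}
Choose a linear complement $W$ of $B_{k-1}(M)\otimes\R$ in $Z_{k-1}(M)\otimes\R$, and let $w\in W\otimes\fa$ represent $\lambda_L$. Call a $(k-1)$-form \emph{normalized} if it integrates to zero over all elements of $W$. By de Rham's theorem, every exact $k$-form has a normalized primitive. For $X\in\fg$, let $\psi_X$ be a normalized primitive of $i_{X_M}\omega$.

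Let $\varphi\colon U\to\fg$ be a chart of $G$ with convex image, $\varphi(1)=0$ and $T_1\varphi=\mathrm{id}$. For $g\in U$, put $\gamma_g(t)=\varphi^{-1}(t\varphi(g))$. This path has zero flux, so by \eqref{eq:path} there is a normalized form $\Psi_g$ such that $(\gamma_g,\Psi_g)$ is admissible. Define
\[
s(g)=E(\gamma_g,\Psi_g)\in\hG_L .
\]
The constant path $\gamma_1$ is the boundary of a constant $2$-simplex, so $s(1)=1$ by Lemma~\ref{lem:E}(iv).

Write a real cycle as $c=c_W+\partial b$ with $c_W\in W$. Then
\[
\int_c\Psi_g=-\int_{\gamma_g\cdot b}\omega,\qquad \int_c\psi_X=\int_b i_{X_M}\omega .
\]
In view of \eqref{eq:path}, it follows that
\begin{equation}\label{eq:smooth}
g\mapsto\int_c\Psi_g\ \text{ is smooth, with derivative }\ X\mapsto\int_c\psi_X\ \text{ at }g=1 .
\end{equation}

\emph{Step 2: comparison with other paths.}
For a path $\gamma$ in $U$, let $K\gamma\in C_2(G)$ be the square $(r,t)\mapsto\varphi^{-1}(r\varphi(\gamma(t)))$, cut into two triangles. Extend $K$ linearly to $C_1(U)$. If $\gamma\in C_1(U)$ has boundary $[g]-[1]$, then $\partial K\gamma$ equals $\gamma-\gamma_g$ up to a multiple of $\gamma_1$. That multiple is removed by adding constant $2$-simplices, which do not contribute to integrals of $\omega$. For every admissible pair $(\gamma,\Psi)$ over $g$ with $\gamma\in C_1(U)$, Lemma~\ref{lem:E}(iv) therefore gives
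\begin{equation}\label{eq:key}
E(\gamma,\Psi)=s(g)\exp_A\Big(\int_w\Psi-\int_{K\gamma\cdot w}\omega\Big).
\end{equation}

\emph{Step 3: the group operations.}
Let $V\subseteq U$ be an open identity neighbourhood such that $\varphi(V)$ is convex and $VV\subseteq U$. For $g,g'\in V$, Lemma~\ref{lem:E}(ii) and \eqref{eq:key} give $s(g)s(g')=s(gg')\exp_A f(g,g')$, where
\[
f(g,g')=\int_{g'w}\Psi_g-\int_{K(\gamma_g g'+\gamma_{g'})\cdot w}\omega .
\]
Since $g'w=w+\partial(\gamma_{g'}\cdot w)$, the first term equals $-\int_{\gamma_g\cdot(\gamma_{g'}\cdot w)}\omega$. Both terms are thus integrals of $\omega$ over smooth families of chains, and $f$ is smooth.

Give $s(U)A$ the manifold structure of $U\times A$. The connected set $U$ acts trivially on homology, so $s(U)$ commutes with $A$. Hence multiplication is smooth on $s(V)A$. Inversion is smooth on $s(V\cap V^{-1})A$, because $s(g)^{-1}=s(g^{-1})\exp_A(-f(g,g^{-1}))$.

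Now let $\hat g_0\in\hG_L$ lie over an arbitrary element $g_0\in G$. For $g$ near $1$, the path $g_0\gamma_gg_0^{-1}$ lies in $U$. By Lemma~\ref{lem:E}(iii) and \eqref{eq:key},
\begin{equation}\label{eq:conj}
\hat g_0\,s(g)\,\hat g_0^{-1}
=s(g_0gg_0^{-1})\exp_A\Big(\int_{g_0^{-1}w}\Psi_g-\int_{K(g_0\gamma_gg_0^{-1})\cdot w}\omega\Big).
\end{equation}
This is smooth in $g$ by \eqref{eq:smooth}. Conjugation by $\hat g_0$ is also smooth on $A$. By Proposition~\ref{prop:local}, $\hG_L$ is a Lie group in which $(g,a)\mapsto s(g)a$ is a diffeomorphism near the identity. Translating by elements of $A$, and then of $\hG_L$, shows that $\hG_L\to G$ is a smooth principal $A$-bundle.

\emph{Step 4: the Lie algebra.}
We use $s$ to identify the Lie algebra of $\hG_L$ with $\fg\times\fa$. The integrand of the last integral in \eqref{eq:conj} is bilinear in the two partial derivatives of the square $K(g_0\gamma_gg_0^{-1})$. Both vanish for $g=1$, so this integral has zero derivative at $g=1$. For $g_0$ in the identity component, \eqref{eq:smooth} now yields
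\[
\Ad(\hat g_0)(Y,v)=\Big(\Ad(g_0)Y,\ v+\int_w g_{0*}\psi_Y\Big).
\]
Differentiate with respect to $g_0$ at $1$, in the direction $X$. The second component becomes
\[
\int_w L_{X_M}\psi_Y=\int_w i_{X_M}i_{Y_M}\omega=\tau_w(X,Y).
\]
So the Lie algebra is $\hg_{\lambda_L}$. For $L=H_{k-1}(M,\Z)$, the map $\lambda_L$ is the identity and $\hg_{\lambda_L}\cong\hg$.

\emph{Step 5: independence of choices.}
Another choice of $W$ and $\varphi$ gives a section $s'$ such that $s(g)^{-1}s'(g)$ is smooth near $1$, by \eqref{eq:key} and \eqref{eq:smooth}. It thus gives the same smooth structure. Any other extension of $h$ has the form $\tilde h+u\circ\partial$ with $u\in\Hom(Z_{k-1}(M),\T)$. The map $(g,a)\mapsto(g,a+u-u\circ g)$ is an equivalence between the two resulting extensions. It intertwines the two maps $E$, so it is a diffeomorphism.
\end{proof}

\begin{corollary}\label{cor:lattice}
If a Lie group $G$ acts on a manifold $M$ and preserves a differential character of degree $k$, then the real image of every $G$-invariant class $z\in H_{k-1}(M,\Z)$ is integrable.
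\end{corollary}

\begin{proof}
If $z$ is torsion, its real image is zero. Otherwise take $L=\Z z$.
\end{proof}

This contains Theorem~5.4 and Corollary~5.5 of \cite{DJNV21}, since their homotopy assumptions make the classes in question invariant.

\section{Integrable classes for connected groups}

In this section $G$ is connected and the action is exact. The form $\omega$ need not be integral.

\subsection{The period group}

We regard a smooth map $\sigma\colon S^2\to G$ as a $2$-cycle, and define
\[
D_\sigma\colon H^j(M,\R)\to H^{j-2}(M,\R),\qquad \langle D_\sigma x,c\rangle=\langle x,\sigma\cdot c\rangle .
\]
The \emph{period group} of the action is
\[
\Pi=\{D_\sigma[\omega] : [\sigma]\in\pi_2(G)\}\subseteq H^{k-1}(M,\R).
\]
It determines the integrable classes completely. The identification of the periods in the next proof is a case of \cite[Thm.~3.18]{Ne07}.

\begin{proposition}\label{prop:criterion}
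Let $\Gamma$ be a discrete subgroup of a finite-dimensional vector space $\fa$, and let $\lambda\in H_{k-1}(M,\fa)$. Then $\hg_\lambda$ integrates to a central extension of $G$ by $\fa/\Gamma$ if and only if $\lambda(\Pi)\subseteq\Gamma$. In particular, a real class $\lambda$ is integrable if and only if $\lambda(\Pi)\subseteq\Z$.
\end{proposition}

\begin{proof}
Let $c$ represent $\lambda$. Pull $\omega$ back to $G\times M$ and integrate over $c$, to obtain an $\fa$-valued $2$-form $\Omega$ on $G$ with $\int_\Sigma\Omega=\int_{\Sigma\cdot c}\omega$. It is left invariant, and its value at $1$ is $-\tau_c$. Its integral over $\sigma$ is $\lambda(D_\sigma[\omega])$.

Let $d\psi_X=i_{X_M}\omega$, and consider the smooth function $J_X(g)=\int_{gc}\psi_X$. For right invariant vector fields $X^r$ and $Y^r$ we have
\[
\Omega_g(X^r,Y^r)=\int_{gc}i_{Y_M}i_{X_M}\omega=\int_{gc}L_{Y_M}\psi_X=-(Y^rJ_X)(g).
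\]
Hence $i_{X^r}\Omega=-dJ_X$ is exact, and the claim follows from Proposition~\ref{prop:neeb}.
\end{proof}

\subsection{Vanishing of the periods}

The case of degree two in the following lemma is a form of Gottlieb's theorem on evaluation subgroups of even degree \cite{Go69}.

\begin{lemma}\label{lem:derivation}
The map $D_\sigma$ is a derivation of $H^\bullet(M,\R)$ that vanishes on $H^2(M,\R)$ and on $H^n(M,\R)$.
\end{lemma}

\begin{proof}
As $G$ preserves each component of $M$, we may assume that $M$ is connected. Let $F\colon S^2\times M\to M$ be the map $(p,m)\mapsto\sigma(p)m$, and let $u\in H^2(S^2,\R)$ have integral one. Since $G$ acts trivially on cohomology,
\[
F^*x=1\times x+u\times D_\sigma x .
\]
As $F^*$ is multiplicative and $u^2=0$, we get $D_\sigma(xy)=(D_\sigma x)y+x\,D_\sigma y$.

Let $x\in H^2(M,\R)$, so that $D_\sigma x$ is a real number. Since $M$ is finite dimensional, there is a smallest $m\geq1$ with $x^m=0$. Then $0=D_\sigma(x^m)=m\,x^{m-1}D_\sigma x$ forces $D_\sigma x=0$.

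Let $v\in H^n(M,\R)$ be nonzero. Then $M$ is closed and orientable. For every $x\in H^2(M,\R)$ we have $xv=0$, and hence $x\,D_\sigma v=D_\sigma(xv)=0$. By Poincar\'e duality, $D_\sigma v=0$.
\end{proof}

Since $D_\sigma$ also vanishes in degrees $0$ and $1$, Proposition~\ref{prop:criterion} gives the following.

\begin{theorem}\label{thm:vanish}
Let a connected Lie group $G$ act exactly on $(M,\omega)$. Assume that $\omega$ has degree $n=\dim M$, or that $[\omega]$ is a polynomial in classes of degree at most two. Then $\Pi=0$. Every class $\lambda\in H_{k-1}(M,\R)$ is integrable, and $\hg_\lambda$ even integrates to a central extension of $G$ by $\R$. If $H^{k-1}(M,\R)$ is finite dimensional, then \eqref{eq:ext} integrates to a central extension of $G$ by the vector group $H^{k-1}(M,\R)$.
\end{theorem}

\subsection{The volume-preserving diffeomorphism group}\label{sec:volume}

Let $M$ be a closed connected manifold of dimension $n\ge3$ with a volume form $\mu$, scaled to have total volume one. As in \cite{DJNV21}, let $\Diff_\ex(M,\mu)$ be the group of endpoints of volume-preserving isotopies with integral flux. It is an embedded Lie subgroup of the Fr\'echet--Lie group $\Diff(M,\mu)$. Its Lie algebra is the algebra $\X_\ex(M,\mu)$ of vector fields $X$ with $i_X\mu$ exact, and it contains every isotopy generated by such vector fields \cite[Props.~3.5 and~3.8]{DJNV21}. Since $\Diff(M,\mu)$ is regular \cite[Thm.~43.7]{KM97}, so is the identity component $\Diff_\ex(M,\mu)_0$.

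We use two results of \cite{JRV24}. First, $\fg=\X_\ex(M,\mu)$ is perfect. Second, its extension $\hg$ is universal: for every linearly split central extension $\mathfrak h\to\fg$ of Fr\'echet--Lie algebras, there is a unique continuous homomorphism $\hg\to\mathfrak h$ over $\fg$.

\begin{theorem}\label{thm:universal}
Let $G=\Diff_\ex(M,\mu)_0$, with universal covering group $\widetilde G$.
\begin{enumerate}
\item The Lichnerowicz extension integrates to a central extension of Fr\'echet--Lie groups $H^{n-2}(M,\R)\to G^\sharp\to G$.
\item The fibre product $G^u=G^\sharp\times_G\widetilde G$ is a central extension
\[
H^{n-2}(M,\R)\times\pi_1(G)\to G^u\to G .
\]
It is universal: for every central extension $H\to G$ by a regular abelian Fr\'echet--Lie group, there is a unique smooth homomorphism $G^u\to H$ over $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is a case of Theorem~\ref{thm:vanish}. For (ii) we follow the usual recognition argument, cf.\ \cite{JK24,JRV24}. The kernel of $G^u\to G$ is the product of the two central kernels. The group $G^u$ is a covering of $G^\sharp$, so its Lie algebra is $\hg$. It is also a bundle over $\widetilde G$ with contractible fibre, so it is connected and simply connected.

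Given $H\to G$, there is a unique continuous homomorphism $\hg\to\mathfrak h$ over $\fg$. By Proposition~\ref{prop:regular}, the group $H$ is regular, and this homomorphism integrates to a smooth homomorphism $G^u\to H$. A smooth homomorphism on a connected Lie group is determined by its derivative. Hence this one lies over $G$ and is unique.
\end{proof}

\begin{remark}
A closed $2$-form $\eta$ on $M$ defines the Lichnerowicz cocycle $\int_M\eta(X,Y)\,\mu$ on the Lie algebra of \emph{all} divergence free vector fields. Up to sign, its period over $\sigma\colon S^2\to\Diff(M,\mu)_0$ is the average over $m\in M$ of $\int_{\sigma\cdot m}\eta$; see \cite{Ne04} and \cite[\S3]{Vi10}, where this is used to show that the periods are discrete for integral $\eta$. Lemma~\ref{lem:derivation}, whose proof does not use exactness, shows that they are always zero. By Proposition~\ref{prop:neeb}, every Lichnerowicz cocycle thus integrates to a central extension by $\R$ of the universal cover of $\Diff(M,\mu)_0$.
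\end{remark}

\section{Optimality of the lattice}

Theorem~\ref{thm:vanish} might suggest that all real classes are integrable whenever $M$ is closed. We show that this fails for connected groups, and that for disconnected groups it fails even for volume forms.

\subsection{A loop group acting on a closed manifold}

Let $S=\mathrm{SU}(2)$, with Lie algebra $\fs$ and Maurer--Cartan form $e=u^{-1}du$. Scale the invariant inner product on $\fs$, and orient $S$, so that
\[
\eta=\tfrac13\langle e\wedge de\rangle
\]
has integral one. Let $T$ be the quotient of $\fs$ by the lattice spanned by an orthogonal basis of vectors of squared length $1/\pi$. Let $N$ be the quotient of $\R\times T\times T$ by
\[
(\theta,x,y)\sim(\theta+\pi,-x,-y),
\]
and put $M=S\times N$. This is a closed, connected, orientable manifold of dimension $10$.

The $\fs$-valued $1$-form $\beta=\cos\theta\,dx+\sin\theta\,dy$ descends to $N$. In the coordinates $x_i,y_i\in\R/\Z$ given by the lattice basis,
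\[
\langle\beta\wedge d\beta\rangle=-\frac{d\theta}{\pi}\wedge\sum_{i=1}^3dx_i\wedge dy_i .
\]
Each summand is the pull-back of a volume form of total volume one on a closed $3$-manifold. Therefore
\[
\omega=\eta-d\langle\beta\wedge e\rangle-\langle\beta\wedge d\beta\rangle
\]
is a closed integral $3$-form on $M$.

The loop group $G=C^\infty(\R/\pi\Z,S)$ is a connected Fr\'echet--Lie group. For $g\in G$, put $\xi_g(u,\theta)=u^{-1}g(\theta)^{-1}\dot g(\theta)\,u\in\fs$ and
\begin{equation}\label{eq:action}
g\,(u,\theta,x,y)=\big(g(\theta)u,\ \theta,\ x+\xi_g(u,\theta)\sin\theta,\ y-\xi_g(u,\theta)\cos\theta\big).
\end{equation}
This respects the identification that defines $N$. It is a smooth action of $G$ on $M$, because $\xi_{gg'}(u,\theta)=\xi_g(g'(\theta)u,\theta)+\xi_{g'}(u,\theta)$.

Let $z$ be the class of the loop $c(\theta)=(1,\theta,0,0)$, $0\le\theta\le\pi$. The monodromy of $N\to\R/\pi\Z$ acts by $-1$ on the first homology of the fibre, and $\int_c d\theta/\pi=1$. Hence $H_1(M,\R)=\R z$, and the image of $H_1(M,\Z)$ is $\Z z$.

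\begin{proposition}\label{prop:loop}
The action \eqref{eq:action} preserves $\omega$ and is exact. A class in $H_1(M,\R)$ is integrable if and only if it is integral.
\end{proposition}

\begin{proof}
Put $\epsilon=\xi_g\,d\theta$. From \eqref{eq:action} we obtain
\[
g^*e=e+\epsilon,\qquad g^*\beta=\beta+\epsilon ;
\]
in the second formula, the terms with $d\xi_g$ cancel. Each of $\epsilon$, $d\epsilon$ and $d\beta$ is a multiple of $d\theta$, so the product of any two of them vanishes. It follows that
\begin{align}
g^*\langle\beta\wedge e\rangle-\langle\beta\wedge e\rangle
&=\langle\epsilon\wedge e\rangle-\langle\epsilon\wedge\beta\rangle,\label{eq:v1}\\
g^*\langle\beta\wedge d\beta\rangle-\langle\beta\wedge d\beta\rangle
&=\langle\beta\wedge d\epsilon\rangle=d\langle\epsilon\wedge\beta\rangle.\label{eq:v2}
\end{align}
Pulling back $de=-\frac12[e\wedge e]$ gives $d\epsilon=-[e\wedge\epsilon]$. By invariance of the inner product,
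$\langle d\epsilon\wedge e\rangle=-\langle\epsilon\wedge[e\wedge e]\rangle=2\langle\epsilon\wedge de\rangle$. This yields the familiar Polyakov--Wiegmann formula
\begin{equation}\label{eq:v3}
g^*\eta-\eta=\tfrac13\big(\langle\epsilon\wedge de\rangle+\langle e\wedge d\epsilon\rangle\big)
=\langle\epsilon\wedge de\rangle=d\langle\epsilon\wedge e\rangle .
\end{equation}
Equations \eqref{eq:v1}--\eqref{eq:v3} give $g^*\omega=\omega$. The action is exact because $\fg=C^\infty(\R/\pi\Z,\fs)$ is perfect and $i_{[X,Y]_M}\omega=d\,i_{X_M}i_{Y_M}\omega$.

Choose a smooth map $S^2\times\R/\pi\Z\to S$ of degree one that equals $1$ outside a small ball, and view it as a map $\sigma\colon S^2\to G$. The cycle $\sigma\cdot c$ is represented by a map $S^2\times\R/\pi\Z\to S\times N$ whose first component has degree one. Its second component has the form $(\theta,\xi\sin\theta,-\xi\cos\theta)$ for an $\fs$-valued function $\xi$. Scaling $\xi$ to zero deforms this component into a circle, so $\langle\beta\wedge d\beta\rangle$ integrates to zero. Thus
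\[
\langle D_\sigma[\omega],z\rangle=\int_{\sigma\cdot c}\omega=1 .
\]
As $\omega$ is integral, $\langle\Pi,z\rangle=\Z$. By Proposition~\ref{prop:criterion}, $tz$ is integrable if and only if $t\in\Z$.
\end{proof}

\subsection{The Heisenberg manifold}

Let $M$ be the quotient of $\R^3$ by the group generated by the maps that send $(x,y,w)$ to
\[
(x+1,\,y,\,w-y),\qquad (x,\,y+1,\,w),\qquad (x,\,y,\,w+1).
\]
The form $\kappa=dw+x\,dy$ descends to $M$, and $\mu=dx\wedge dy\wedge\kappa$ has total volume one. The classes of $dx$ and $dy$ are a basis of $H^1(M,\Z)$. Let $G=\Diff_\ex(M,\mu)$ be the group of \S\ref{sec:volume}. By Theorem~\ref{thm:vanish}, every class in $H_1(M,\R)$ is integrable for the identity component of $G$.

\begin{proposition}\label{prop:heis}
For the full group $G$, a class in $H_1(M,\R)$ is integrable if and only if it is integral.
\end{proposition}

\begin{proof}
The integral classes are integrable by \eqref{eq:flux} and Corollary~\ref{cor:lattice}. For the converse, consider the volume-preserving flows
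\[
a_t(x,y,w)=(x+t,y,w),\qquad b_t(x,y,w)=(x,y+t,w-tx)
\]
on $M$. Up to sign, their fluxes over $0\le t\le1$ are $[dy\wedge\kappa]$ and $[dx\wedge\kappa]$. These classes pair integrally with $[dx]$ and $[dy]$, so they are integral by Poincar\'e duality. Hence $a=a_1$ and $b=b_1$ lie in $G$. They commute with the circle action that translates $w$, and
\begin{equation}\label{eq:shift}
a_*\kappa=\kappa-dy,\qquad b_*\kappa=\kappa+dx .
\end{equation}
Since $i_{\partial_w}\mu=d\kappa$, there is an element $(Z,[\kappa])\in\hg$ with $Z_M=\partial_w$.

Suppose that $\T\to H\to G$ is a central extension with Lie algebra $\hg_\lambda$. Each $g\in G$ acts on $\hg_\lambda$ in two ways: by the adjoint action of a lift $\hat g\in H$, and by the map induced by $(X,[\psi])\mapsto(\Ad(g)X,[g_*\psi])$. Both are automorphisms that fix $\R$ pointwise and cover $\Ad(g)$. Their difference is therefore a linear map $\fg\to\R$ that vanishes on commutators. As $\fg$ is perfect, the two actions agree. Let $\widehat Z\in\hg_\lambda$ be the image of $(Z,[\kappa])$. Then \eqref{eq:shift} gives
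\[
\Ad(\hat a)\widehat Z=\widehat Z-\lambda([dy]),\qquad
\Ad(\hat b)\widehat Z=\widehat Z+\lambda([dx]).
\]
The pull-back of $H$ to the circle generated by $Z$ is a two-dimensional Lie group, on which $\hat a$ and $\hat b$ act by conjugation. In this group $\exp\widehat Z$ lies over $1\in G$, so it is central in $H$ and is fixed by $\hat a$ and $\hat b$. Exponentiating the two equations above shows that $\lambda([dy])$ and $\lambda([dx])$ are integers.
\end{proof}

\subsection{Examples in all degrees}

\begin{theorem}\label{thm:sharp}
Let $2\le k\le n-1$. There exist a closed, connected, orientable $n$-manifold $M$, a differential character $h$ of degree $k$, a class $z\in H_{k-1}(M,\Z)$ and an action of a Fr\'echet--Lie group $G$ with the following properties. Every element of $G$ preserves $h$ and is isotopic to the identity, and for $t\in\R$ the class $tz$ is integrable if and only if $t\in\Z$. If $n\ge k+8$, then $G$ can be chosen connected.
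\end{theorem}

\begin{proof}
Let $(M_0,\omega_0,G)$ be the example of Proposition~\ref{prop:loop} if $n\geq k+8$, and that of Proposition~\ref{prop:heis} otherwise. Let $c_0$ be a $1$-cycle whose class is primitive in the integral lattice of $H_1(M_0,\R)$. Put
\[
M=M_0\times\T^{k-2}\times\T^m,\qquad \omega=\omega_0\wedge\nu,\qquad c=c_0\times\T^{k-2}\times\{0\},
\]
where $\nu$ is the standard volume form on $\T^{k-2}$ and $m\ge0$ is such that $\dim M=n$. Let $G$ act on the first factor, let $z=[c]$, and let $h$ be any differential character with curvature $\omega$.

Each $g\in G$ is the endpoint of an $\omega_0$-preserving isotopy of $M_0$ with integral flux $f$. The induced isotopy of $M$ has the integral flux $f\times[\nu]$, so $g$ preserves $h$ by \eqref{eq:flux}. The cocycle \eqref{eq:tau} for $(\omega,c)$ equals the one for $(\omega_0,c_0)$. The claim now follows from Propositions~\ref{prop:loop} and~\ref{prop:heis}.
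\end{proof}

\subsection{Outlook}

For connected groups acting on closed $n$-manifolds, the period group vanishes if $k=1$ or $n=k+1$, and it can be nonzero if $k\ge2$ and $n\ge k+8$. We have not decided whether it can be nonzero for $k\ge2$ and $k+2\le n\le k+7$. For disconnected groups, Corollary~\ref{cor:lattice} is optimal in the sense of Theorem~\ref{thm:sharp}, but it does not determine all integrable classes of a given action.

\appendix

\section{Results on infinite-dimensional Lie groups}\label{app}

We collect the three general results used above.

\begin{proposition}[{\cite[Thm.~II.2.1]{Ne06}}]\label{prop:local}
Let $H$ be a group, and let $N=N^{-1}$ be a subset that contains $1$ and carries a manifold structure. Suppose that inversion is smooth on $N$. Suppose also that multiplication, and each inner automorphism of $H$, restrict to smooth $N$-valued maps on a neighbourhood of $(1,1)$ in $N\times N$, respectively of $1$ in $N$. Then $H$ has a unique Lie group structure in which some open neighbourhood of $1$ in $N$ is an open submanifold.
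\end{proposition}

\begin{proposition}[{\cite[\S7]{Ne02}, \cite[Thm.~VII.2]{Ne04}}]\label{prop:neeb}
Let $G$ be a connected Lie group, and let $\Gamma$ be a discrete subgroup of a finite-dimensional vector space $\fa$. Let $\tau$ be a continuous $\fa$-valued $2$-cocycle on $\fg$, with associated left invariant $2$-form $\tau^l$. The Lie algebra extension defined by $\tau$ integrates to a central extension of $G$ by $\fa/\Gamma$ if and only if the following two conditions hold.
\begin{enumerate}
\item The integrals of $\tau^l$ over smooth maps $S^2\to G$ lie in $\Gamma$.
\item For every right invariant vector field $X^r$, the closed $1$-form $i_{X^r}\tau^l$ integrates to zero over all smooth loops.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Thms.~38.6 and~40.3]{KM97}}]\label{prop:regular}
An extension of a regular Fr\'echet--Lie group by a regular Fr\'echet--Lie group is regular. If $G$ and $H$ are Fr\'echet--Lie groups, with $G$ connected and simply connected and $H$ regular, then every continuous homomorphism between their Lie algebras is the derivative of a unique smooth homomorphism $G\to H$.
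\end{proposition}

\end{document}
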